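\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Int}{int}

\title[Cabling and the Bennequin inequality]{Cabling, contact forms\\ and the Bennequin inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Baker, Etnyre and Van Horn-Morris on the contact structures supported by cables of a rational open book. We write down a contact form for each cable and detect overtwistedness with a single Legendrian meridian. No convex surface theory and no classification of tight contact structures is needed. We also show by example that one clause of the theorem, the one on virtual overtwistedness, needs an extra hypothesis when the binding is disconnected. We prove that clause in corrected form and the others in their original generality.
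\end{abstract}

\maketitle

\section{Introduction}

By work of Thurston--Winkelnkemper \cite{TW} and Giroux \cite{Giroux02}, an open book decomposition of a closed oriented $3$--manifold determines a contact structure. Each operation on fibered links therefore raises a question in contact geometry. For cabling, the question was answered by Baker, Etnyre and Van Horn-Morris \cite[Theorem 1.8]{BEV}: positive cables preserve the contact structure, and most negative cables are overtwisted. Our purpose is to derive their theorem from a few explicit formulas.

\subsection{The cabling theorem}
We first fix the terminology, which follows \cite{BEV}. Let $(L,\pi)$ be a rational open book for a closed connected oriented $3$--manifold $M$, and let $K$ be a framed component of $L$. A $(p,q)$--curve on a torus around $K$ runs $p$ times along the longitude and $q$ times along the meridian, and has \emph{slope} $q/p$. A page meets this torus in an $(r,s)$--curve with $r>0$, and $s/r$ is the \emph{Seifert slope}. The pair $(p,q)$ is \emph{positive} if $q/p>s/r$ and \emph{negative} if $q/p<s/r$. If the pages are disks, then $L$ is a \emph{rational unknot}.

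If the Seifert slope is an integer, no pair is exceptional. Otherwise frame $K$ so that $-1<s/r<0$. Then $(p,q)$ is \emph{exceptional} if $p$ and $q$ are coprime and $q/p\neq s/r$ is a vertex of the shortest increasing path from $-1$ to $s/r$ in the Farey graph.

We add one term. An exceptional pair is \emph{persistent} if $K$ has finite order $k$ in $\pi_1(M)$ and $(p,kq)$ is exceptional for the Seifert slope $ks/r$. That is, the cabling is still exceptional in the universal cover. We will see that this never happens when $L$ is connected.

After a (half) Lutz twist along $K$, a $(p,q)$--curve on a thin torus around the core is transverse to the contact planes, which orient it against $K$. This transverse link is the \emph{$(p,q)$--Lutz cable} of $K$.

\begin{thm}\label{main}
Let $(L,\pi)$ be a rational open book supporting $\xi$ on $M$, with binding components $L_1,\dots,L_n$ and Seifert slopes $s_i/r_i$. Choose pairs of integers $(p_i,q_i)$ such that the $p_i$ are nonzero and of one sign and $q_i/p_i\neq s_i/r_i$. Let $\xi'$ be the contact structure supported by the resulting cable of $(L,\pi)$.
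\begin{enumerate}
\item If the $p_i$ are positive and every pair with $p_i\neq1$ is positive, then $\xi'$ is contactomorphic to $\xi$.
\item If the $p_i$ are negative and every pair with $p_i\neq-1$ is positive, then $\xi'$ is contactomorphic to $-\xi$.
\end{enumerate}
Suppose instead that some pair $(p_i,q_i)$ with $|p_i|>1$ is negative. Exclude the case in which $L$ is a rational unknot and $|r_iq_i-p_is_i|=1$.
\begin{enumerate}
\setcounter{enumi}{2}
\item If $L$ is connected, or more generally if this pair is not persistent, then $\xi'$ is overtwisted or virtually overtwisted.
\item If this pair is not exceptional, then $\xi'$ is overtwisted.
\end{enumerate}
In case (4), if the $p_i$ are positive, then $\xi'$ is obtained from $\xi$ as follows: for every negative pair $(p_j,q_j)$, perform a Lutz twist along $L_j$ and then along its $(p_j,q_j)$--Lutz cable. If the $p_i$ are negative, the same holds with $-\xi$ and $-L_j$.
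\end{thm}

Item (3) is stated in \cite{BEV} with no hypothesis on persistence. The argument given there passes to a cover in which the Seifert slope is an integer, and our item (3) includes every case in which such a cover exists. For a disconnected binding there may be no such cover, and the unrestricted statement is false.

\begin{prop}\label{counter}
Consider the rational open book $\arg(z^4w)$ on $S^3\subset\C^2$, whose binding is the Hopf link. Its $(2,-1)$--cable along $\{z=0\}$ is negative, yet supports the standard tight contact structure.
\end{prop}

\begin{rem}
Two conventions deserve comment. The excluded case is written $rq-ps=-1$ in \cite{BEV}. This is our condition once orientations are chosen so that $p>0$. Also, in \cite{BEV} the Lutz cable is required to run against $K$, but is placed on the torus with meridional characteristic foliation. The contact planes there would orient it along $K$. We have kept the stated orientation, which is the one used in their proof, and moved the torus next to the core.
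\end{rem}

\subsection{Earlier work and the present proof}
Cables of fibered knots in $S^3$ were treated by Hedden \cite{Hedden}. The general proof in \cite{BEV} handles positive cables with models in lens spaces. For negative cables it assembles a relative open book from several pieces, thickens a neighborhood of the binding by folding a convex surface and using Legendrian realization, and applies the classification of tight contact structures on solid and thickened tori \cite{Giroux00,Honda}. Confoliations are then used to find the Lutz twists. Independently, Ishikawa \cite{Ishikawa} showed that positive cabling preserves tightness and proved part of item (4).

Here a positive cable shares a contact form with the original open book. The form for a negative cable comes from the same formula, by changing a sign and adding a closed $1$--form with a pole on the cable. If a negative cable is disconnected, this form displays an overtwisted disk. If it is connected and not exceptional, we write down a Legendrian meridian with $\tb+|\rot|>0$. The Lutz twists are identified by one linear homotopy.

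Apart from the theorems of Darboux, Moser and Gray, we use the following results. The second is needed only for the statement on Lutz twists, and the third only for item (3) with $L$ disconnected.
\begin{itemize}
\item In a tight contact manifold, a Legendrian knot that bounds an embedded disk satisfies $\tb+|\rot|\le-1$ with respect to that disk \cite{El92}, \cite[Section 4.6]{Geiges}.
\item Overtwisted contact structures on a closed $3$--manifold that are homotopic as plane fields are isotopic \cite{El89}.
\item Fundamental groups of closed $3$--manifolds are residually finite. This follows from \cite{Hempel} and geometrization; see \cite{AFW}.
\end{itemize}

Several ideas are borrowed. Reeb fields tangent to the Seifert fibers of the cable appear in both \cite{BEV} and \cite{Ishikawa}. Describing invariant contact forms by plane curves is standard in the study of Lutz twists \cite{Geiges}, and Ishikawa uses such curves, as we do, to reverse binding components and find overtwisted disks. A relative Euler class is used in \cite{BEV} to treat disconnected cables. Lemma~\ref{exterior} replaces the thickening lemma of \cite{BEV} and, like it, exploits a nonseparating curve in the page. Our Legendrian meridian is an explicit substitute for a ruling curve on a convex torus \cite{Honda}.

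Sections~\ref{sec:forms} and~\ref{sec:cables} set up the formulas. Theorem~\ref{main} is proved in Section~\ref{sec:proof} and Proposition~\ref{counter} in Section~\ref{sec:example}.

\section{Contact forms for rational open books}\label{sec:forms}

All angles take values in $\R/\Z$. A \emph{tube} around an oriented knot is a tubular neighborhood with positively oriented coordinates $(\lambda,\rho,\mu)$, where $\lambda$ runs along the knot and $(\rho,\mu)$ are polar coordinates on the normal disk.

\subsection{Supported contact structures}
A \emph{rational open book} consists of an oriented link $L$ and a fibration $\pi\colon M\setminus L\to\R/\Z$ such that, on a tube around each component, the form $\theta=d\pi$ is
\[
\theta=r\,d\mu-s\,d\lambda,\qquad r>0.
\]
The \emph{pages} are the components of the fibers, so $\theta$ matters only up to a positive factor. We take the tubes to be disjoint and of radius $3$, and we write $N_i=\{\rho\le1\}$ for the smaller tube around $L_i$.

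A positive contact form $\alpha$ is \emph{adapted} if it is positive on $L$ and $\theta\wedge d\alpha>0$ on $M\setminus L$. The open book then \emph{supports} $\ker\alpha$. Theorem~\ref{main} presupposes that this contact structure is well defined \cite{BEV,Ishikawa}. Existence will be a byproduct of Lemma~\ref{positive}. For uniqueness we recall Giroux's argument.

\begin{lem}\label{unique}
Any two adapted contact forms have isotopic kernels.
\end{lem}

\begin{proof}
Let $\alpha_t$, $t\in[0,1]$, be the segment joining them. On sufficiently thin tubes, every $\alpha_t$ is positive on $r\partial_\lambda+s\partial_\mu$. Let $\chi$ equal $1$ outside these tubes, and inside them let it be a nondecreasing function of $\rho$ that equals $\rho^2$ near $L$. The smooth form $\sigma=\alpha_t+k\chi\theta$ satisfies
\[
\sigma\wedge d\sigma=\alpha_t\wedge d\alpha_t+k\bigl(\chi\,\theta\wedge d\alpha_t+\chi'\,\alpha_t(r\partial_\lambda+s\partial_\mu)\,d\lambda\wedge d\rho\wedge d\mu\bigr).
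\]
The coefficient of $k$ is a positive volume form on $M$. So $\sigma$ is contact for all $t$ when $k$ is large, and for all $k\ge0$ when $t=0,1$. Apply Gray's theorem.
\end{proof}

\subsection{Toric forms}
We call a form $\alpha=f(\rho)\,d\lambda+g(\rho)\,d\mu$ on a tube \emph{toric}, and regard it as a path $(f,g)$ in the plane. The conditions $\alpha\wedge d\alpha>0$ and $\theta\wedge d\alpha>0$ read
\begin{equation}\label{toric}
fg'-gf'>0\qquad\text{and}\qquad rf'+sg'<0 .
\end{equation}
The first says that the path turns counterclockwise about the origin. Both are open conditions and are linear in the velocity, so corners can be rounded. If such a path leaves the $f$--axis along a straight segment, parametrized by $\rho^2$, then $\alpha$ is smooth and contact along the core.

A \emph{Lutz twist} along the core replaces the path by one that ends in the same way, starts on the opposite half of the $f$--axis, and turns through an extra half revolution. Up to isotopy the result does not depend on the choices \cite[Section 4.3]{Geiges}.

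\subsection{The exterior of the binding}
Let $E=M\setminus\bigcup\Int N_i$. Near $\partial N_i$ our contact structure will be $\ker(d\mu-u\,d\lambda)$, where $u'(\rho)>0$. Thus $u$ is the slope of the characteristic foliation on the concentric tori, and we may use it as a coordinate in place of $\rho$. Let $u_i$ be its value on $\partial N_i$.

We will need these coordinates to reach a prescribed slope, though only near one annulus. Let $b/a>u_i$ be a reduced fraction with $a>0$. A \emph{fin of slope $b/a$} on $N_i$ is a contact embedding into $E$ of
\[
\{\,u_i\le u\le b/a+\delta,\ \ |a\mu-b\lambda|\le\delta\,\}\subset\bigl(T^2\times\R,\ \ker(d\mu-u\,d\lambda)\bigr),
\]
for some $\delta>0$, that is the identity near $u=u_i$ and meets $\partial E$ only there.

\begin{lem}\label{exterior}
Given numbers $u_i<s_i/r_i$, there is a contact form $\alpha$ on $E$ with $\theta\wedge d\alpha>0$ that near each $\partial N_i$ is a positive constant multiple of $d\mu-u\,d\lambda$, with $u'>0$ and $u(1)=u_i$.

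Moreover, fix one index $i$ and a slope $b/a$ with $u_i<b/a\le s_i/r_i$. If the pages are disks, assume that $b/a\ne s_i/r_i$. Then $\alpha$ can be chosen so that $N_i$ has a fin of slope $b/a$.
\end{lem}

\begin{proof}
The first part is the construction of \cite{TW}. Scale $\theta$ so that $\pi$ has connected fibers. Let $E'$ be the complement of the open tubes of radius $2$, and let $P$ be a page in $E'$. Call the regions $2\le\rho\le3$ the \emph{collars}. Fix a small $\epsilon>0$ and a function $y(\rho)$ with $y'<0$, $y(2)=1$ and $y(3)=\epsilon$.

Since $y>0$, the form $y\,d\lambda$ on the collars of $P$ extends to a form $\beta_P$ on $P$ with $d\beta_P>0$. Carry $\beta_P$ to the other pages by the flow of a vector field $V$ with $\theta(V)=1$ and $V=\partial_\mu/r$ on the collars, and patch with a partition of unity on the circle. We get a form $\beta$ on $E'$ with $\theta\wedge d\beta>0$, equal to $y\,d\lambda$ on the collars and to $\beta_P$ on the flow box $P\times(-\frac14,\frac14)$.

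For large $k$ the form $\alpha=k\theta+\beta$ is contact. On the collars,
\[
\alpha=kr\,(d\mu-u\,d\lambda),\qquad u=\frac sr-\frac{y}{kr}.
\]
For large $k$ we have $u(2)>u_i$. Extend $u$ over $1\le\rho\le2$ with $u'>0$ and $u(1)=u_i$. Then \eqref{toric} holds, which proves the first part. If $b/a<s_i/r_i$, take $k$ so large that $u(2)>b/a$. The shell $1\le\rho\le2$ then contains a fin.

Now suppose that $b/a=s_i/r_i$ and that $P$ is not a disk. We must continue the coordinates past $y=0$, and to do so we adjust $\beta_P$ before choosing $k$. Take $P$ to contain the annulus $Z=\{a\mu-b\lambda=0\}$ in the collar of $L_i$, and take $(a+1)\epsilon<1$. With respect to $d\beta_P$, the area of $Z$ is $a(1-\epsilon)$, and each collar annulus of $P$ has area at least $1-\epsilon>a\epsilon$.

Let $P_0$ be $P$ with its collars removed. As $P_0$ is not a disk, it contains a properly embedded nonseparating arc $\gamma$ that starts on $Z$. Attach to $Z$ a thin band along $\gamma$. To the far end of the band attach a disk $\Delta$ of area greater than $a\epsilon$ that lies in the collar annulus where $\gamma$ ends and misses $\partial P$. If that annulus is $Z$ itself, regard $\Delta$ as a second sheet over it. After smoothing corners we have an annulus $S$ of area greater than $a$ and an immersion $\iota\colon S\to P$. Every double point of $\iota$ pairs a point of $Z$ with a point of $\Delta$.

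By Moser's theorem $S$ has coordinates $(\lambda,y)\in\R/a\Z\times[-\delta_0,1]$, with $\delta_0>0$, that agree with the old ones near $y=1$ and satisfy $\iota^*d\beta_P=dy\wedge d\lambda$. The closed form $y\,d\lambda-\iota^*\beta_P$ vanishes near $y=1$, so
\[
y\,d\lambda=\iota^*\beta_P+dh
\]
for a function $h$ that vanishes near $y=1$.

Since $\gamma$ is nonseparating, there is a closed $1$--form $\kappa$ supported in $\Int P_0$ with $\int_\gamma\kappa=1$. Replace $\beta_P$ by $\beta_P+c\kappa$. This preserves $d\beta_P$, leaves $h$ unchanged on $Z$, and lowers $h$ by $c$ on $\Delta$. So for large $c$ the map $(\iota,h)\colon S\to P\times\R$ is injective.

Now construct $\alpha$ from this $\beta_P$, with $k>4\max|h|$. The map
\[
\Psi\colon S\times[-\delta,\delta]\to P\times(-\tfrac14,\tfrac14),\qquad
\Psi(x,t)=\Bigl(\iota(x),\ \frac{r}{a}\,t+\frac{h(x)}{k}\Bigr)
\]
has invertible differential and is injective on $S\times\{0\}$, so it is an embedding for small $\delta$. Put $t=a\mu-b\lambda$ and $u=b/a-y/(kr)$. Then $\Psi$ is the identity near $y=1$, and
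\[
\Psi^*\alpha=\frac{kr}{a}\,dt+y\,d\lambda=kr\,(d\mu-u\,d\lambda).
\]
Together with the region $|t|\le\delta$ of the shell $1\le\rho\le2$, this gives the fin.
\end{proof}

\section{A formula for the cabled open book}\label{sec:cables}

Cabling changes the open book only inside the tubes $N_i$. We consider one of them, $N$, with core $K$ and pair $(p,q)$, where $p>0$. Let $m=\gcd(p,q)$ and set
\[
X=\frac{p\,\partial_\lambda+q\,\partial_\mu}{m},\qquad
\tau_0=\frac mp\,d\lambda,\qquad
\omega=\frac{p\,d\mu-q\,d\lambda}{m},\qquad
e=\theta(X)=\frac{rq-ps}{m}.
\]
Then $\tau_0(X)=1$, $\omega(X)=0$ and $\theta=e\tau_0+\frac{rm}{p}\,\omega$. The pair $(p,q)$ is positive or negative according to the sign of $e$.

The field $X$ generates a circle action on $N$, whose orbit space is a disk with angular form $\omega$. The cable $C=C_1\cup\dots\cup C_m$ consists of $m$ orbits on the torus $\rho=\frac12$. Choose disjoint invariant tubes $U_j\subset\{0<\rho<\frac34\}$ around the $C_j$, with coordinates $(\lambda_j,\rho_j,\mu_j)$ in which $X=\partial_{\lambda_j}$. We use two kinds of closed $1$--forms.
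\begin{itemize}
\item The form $\eta_j$ on $N\setminus C_j$ is pulled back from the punctured orbit disk. It equals $d\mu_j$ near $U_j$, equals $\omega$ for $\rho\ge\frac34$, and vanishes near $K$ and near the other tubes. It exists because $d\mu_j$ and $\omega$ both have period $1$ around the puncture.
\item The form $\tau$ on $N$ satisfies $\tau(X)=1$, equals $d\lambda_j$ on each $U_j$, and equals $\tau_0$ for $\rho\ge\frac34$. It exists because near $U_j$ the form $d\lambda_j-\tau_0$ is the differential of an invariant function, which we may cut off.
\end{itemize}
The \emph{cabled open book} is obtained by replacing $K$ with $C$, and $\theta|_N$ with
\begin{equation}\label{cable}
\theta'=e\tau+\frac rp\,(\eta_1+\dots+\eta_m).
\end{equation}
This form is closed, has rational periods, and equals $\theta$ for $\rho\ge\frac34$. It has no zeros, because $\theta'(X)=e$. On $U_j$ it equals $\frac rp\,d\mu_j+e\,d\lambda_j$. So a multiple of $\theta'$ does define a rational open book.

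The cohomology class of $\theta'$ is characterized by two properties: it agrees with $\theta$ outside $N$, and it takes equal values on the meridians of the $C_j$. A fibration of a link exterior is determined up to isotopy by its cohomology class \cite{EN,LB}. Hence \eqref{cable} does not depend on our choices and is the cable of \cite[Section 3]{BEV}. For the same reason, a $(1,q)$--cable is isotopic to the original open book.

When the $p_i$ are negative, the cable is by definition the cable of $(-L,-\pi)$ with pairs $(-p_i,-q_i)$.

\section{The proof of Theorem~\ref{main}}\label{sec:proof}

We treat positive pairs in Subsection~\ref{ss:pos} and negative pairs in Subsections~\ref{ss:neg}--\ref{ss:lutz}. The theorem is assembled in Subsection~\ref{ss:end}. Until then all $p_i$ are positive.

Take a form $\alpha$ on $E$ from Lemma~\ref{exterior}, choosing $u_i>q_i/p_i$ whenever $(p_i,q_i)$ is negative. We extend it over each tube $N=N_i$ separately. Along $\partial N$ we have
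\[
\alpha=A\tau_0+B\omega
\]
with constants $A=\alpha(X)$ and $B>0$. The sign of $A$ is that of $q-pu_i$, so $Ae>0$ by our choice of $u_i$. The form
\[
\alpha_0=\tau_0+\frac{B}{|A|}\,\rho^2\,\omega
\]
is a positive contact form on $N$ with Reeb field $X$. Thus every $1$--form $\sigma$ satisfies
\begin{equation}\label{reeb}
\sigma\wedge d\alpha_0=\sigma(X)\,\alpha_0\wedge d\alpha_0 .
\end{equation}

Our extensions will have a corner along $\partial N$, where all forms are toric and $\theta'=\theta$. We round it in a thin collar, which we then absorb into $N$. A fin survives this, since it is the identity near $\partial N$ and otherwise avoids $\partial E$.

\subsection{Positive cables}\label{ss:pos}

\begin{lem}\label{positive}
If $(p,q)$ is positive, then $\alpha$ has a toric extension over $N$ that is adapted both to the original open book and to its cable.
\end{lem}

\begin{proof}
Here $A>0$. The form $A\alpha_0$ agrees with $\alpha$ along $\partial N$, and it is positive on $K$ and on $C$. Since $\theta(X)=\theta'(X)=e>0$, it is adapted to both open books by \eqref{reeb}.
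\end{proof}

Every binding component admits positive pairs. So, whichever cable we are studying, $\xi$ is the kernel of an extension of $\alpha$ that is toric on each $N_i$, with path in the half plane $g\ge0$.

\subsection{A contact form for negative cables}\label{ss:neg}
Now let $(p,q)$ be negative, so that $A<0$ and $e<0$. By Darboux's theorem in the orbit disk, we may choose the tubes $U_j=\{\rho_j\le\epsilon\}$ so that $d\alpha_0=d(\rho_j^2\,d\mu_j)$ near them. The form $\alpha_0-\rho_j^2\,d\mu_j$ is then closed and equals $1$ on $X$, so we may take it to be $d\lambda_j$. Thus
\[
\alpha_0=d\lambda_j+\rho_j^2\,d\mu_j\qquad\text{near }U_j .
\]
On $N\setminus\bigcup\Int U_j$ define
\begin{equation}\label{negform}
\alpha'=A\alpha_0+2B\eta_1 .
\end{equation}
Along $\partial N$ this is $A\tau_0-B\omega+2B\omega=\alpha$. We have $d\alpha'=A\,d\alpha_0$ and $\alpha'(X)=A$, so \eqref{reeb} gives
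\[
\alpha'\wedge d\alpha'=A^2\,\alpha_0\wedge d\alpha_0>0,\qquad
\theta'\wedge d\alpha'=Ae\,\alpha_0\wedge d\alpha_0>0 .
\]

Near $\partial U_j$ the form $\alpha'$ is toric in the coordinates of $U_j$, and its path runs down the vertical line $f=A$. On $\partial U_j$ it is at height $g_j$, where $g_1=2B+A\epsilon^2$ and $g_j=A\epsilon^2$ for $j\ge2$. Extend $\alpha'$ over $U_j$ by the polygonal path
\begin{equation}\label{polygon}
(F,0)\longrightarrow(A,2B)\longrightarrow(A,g_j),\qquad F\gg0 .
\end{equation}
Both segments turn counterclockwise about the origin. The function $\frac rp f-eg$ decreases along the first because $F$ is large, and along the second because $e<0$. These are the conditions \eqref{toric} for $\theta'$. As $F>0$, the form $\alpha'$ is positive on $C$. So $\alpha'$ is adapted to the cable.

Fill each $N_i$ in this way or by Lemma~\ref{positive}, according to the sign of its pair. By Lemma~\ref{unique} we may take $\xi'$ to be the kernel of the resulting form, which we continue to call $\alpha'$.

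\subsection{Overtwistedness of negative cables}\label{ss:ot}

\begin{lem}\label{disconnected}
If $(p,q)$ is negative and $m\ge2$, then $\xi'$ is overtwisted.
\end{lem}

\begin{proof}
Since $g_2<0$, the path \eqref{polygon} for $U_2$ passes through $(A,0)$. The meridional disk of the corresponding radius is tangent to $\xi'$ along its boundary.
\end{proof}

\begin{lem}\label{meridian}
Suppose that $(p,q)$ is negative, that $m=1$, and that $N$ has a fin of slope $b/a$ with $a<p$. Then $\xi'$ is overtwisted.
\end{lem}

\begin{proof}
We show that a Legendrian meridian running through the fin violates the Bennequin inequality.

\smallskip\noindent
{\bf Step I.} {\em On a meridional disk of $N$, the Euler number of $\xi'$ relative to $\partial_\rho$ is $2p-1$.}
The disk $D=\{\lambda=0\}$ is positively transverse to $X$ and meets $U_1$ in $p$ disks. On each of them the section $\rho_1\partial_{\rho_1}$ of $\xi'$ has one zero. This zero is positive, because $C$ is positively transverse to both $D$ and $\xi'$.

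On the remaining surface $D_0$ we have $\alpha'(X)<0$. So projection along $X$ identifies $\xi'|_{D_0}$ with $TD_0$, reversing orientation. It sends $\partial_\rho$ and $\partial_{\rho_1}$ to fields transverse to $\partial D_0$. By the Poincar\'e--Hopf theorem, $D_0$ contributes $-\chi(D_0)=p-1$. The total is $2p-1$.

\smallskip\noindent
{\bf Step II.} {\em Construct a Legendrian meridian.}
Put $t=a\mu-b\lambda$ and $v=b-au$. On the fin and near $\partial N$ we have
\[
\xi'=\ker(dt+v\,d\lambda).
\]
The torus $\partial N$ is $\{v=v_0\}$ for some $v_0>0$, and the fin contains the region $\{-\delta\le v\le v_0,\ |t|\le\delta\}$.

Choose a smooth function $v\colon\R/\Z\to[-\delta,v_0]$ that equals $v_0$ on $[\frac12,1]$ and has exactly two zeros, both simple. There is a smooth positive function $w$ on $\R/\Z$ with
\[
\int_0^1wv=0,\qquad\int_0^1wv^2=1,\qquad\int_0^{1/2}wv^2<\delta .
\]
To find it, first make $w$ so large inside $[\frac12,1]$ that $I=\int_0^1wv>0$ and $\int_0^{1/2}wv^2<\delta\int_0^1wv^2$. Next cancel $I$ by adding to $w$ a bump supported where $-\delta'<v<0$. This increases the integrals of $wv^2$ by at most $\delta'I$, so the inequality survives for small $\delta'$. Finally rescale $w$.

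Define a curve $\ell$, for $0\le x\le a$, by
\[
v=v(x),\qquad\lambda=\int_0^xwv,\qquad t=-\int_0^xwv^2,\qquad\mu=\frac{t+b\lambda}{a}.
\]
It is Legendrian, since $t'+v\lambda'=0$. The function $t$ is strictly decreasing, and $v'\ne0$ wherever $t'=0$. So $(t,v)$ traces a smoothly embedded circle in $\R/\Z\times\R$, which is the graph of a continuous function of $t$. On this circle $v=v_0$ unless $|t|<\delta$. Its preimage $T$ in $T^2\times\R$ is therefore a smooth torus contained in the union of $\partial N$ and the fin, and $T$ bounds a solid torus $N^+\supset N$ in $M$.

Increasing $x$ by $1$ preserves $\lambda$ and $v$ and lowers $\mu$ by $1/a$. Hence $\ell$ is a simple closed curve on $T$, and it bounds a meridional disk of $N^+$.

\smallskip\noindent
{\bf Step III.} {\em Estimate the classical invariants of $\ell$.}
The field $Y=a\partial_\lambda+b\partial_\mu$ is tangent to $T$ and transverse to $\ell$, so it gives the framing of the meridional disk. It lies in $\xi'$ only at the $2a$ points of $\ell$ where $v=0$. So it makes at most $2a$ half turns relative to $\xi'$, and $|\tb(\ell)|\le a$.

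The tangent to $\ell$ is parallel to $\partial_v$ only at the same $2a$ points. So within $\xi'$ it winds at most $a$ times relative to $\partial_v$. The field $\partial_v$ is a nowhere zero section of $\xi'$ on $N^+\setminus\Int N$, and is parallel to $\partial_\rho$ on $\partial N$. Step I now gives $|\rot(\ell)|\ge2p-1-a$. Therefore
\[
\tb(\ell)+|\rot(\ell)|\ge2(p-a)-1>0,
\]
and $\xi'$ is not tight.
\end{proof}

The exceptional pairs enter the proof only through the following observation.

\begin{lem}\label{farey}
Let $(p,q)$ be a negative coprime pair with $p>1$ that is not exceptional. Then there is a reduced fraction $b/a$ with $0<a<p$ and $q/p<b/a\le s/r$ such that $pb-qa=1$.
\end{lem}

\begin{proof}
Frame $K$ so that $-1<s/r\le0$, and solve $pb-qa=1$ with $0<a<p$. Then $q/p<b/a$ are the ends of a Farey edge. Suppose that $s/r<b/a$. No integer lies strictly between the ends of this edge, so $s\ne0$ and $-1\le q/p$. Farey edges do not cross, so every increasing path from $-1$ to $s/r$ visits $q/p$. This makes $(p,q)$ exceptional, a contradiction.
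\end{proof}

\subsection{Negative cables and Lutz twists}\label{ss:lutz}

\begin{lem}\label{lutz}
Let $(p,q)$ be negative. Relative to $\partial N$, the plane field $\xi'|_N$ is homotopic to the result of Lutz twisting $\xi|_N$ along $K$ and then along the $(p,q)$--Lutz cable of $K$.
\end{lem}

\begin{proof}
The path of $A\alpha_0$ starts on the negative $f$--axis and lies in $g\le0$. So the first Lutz twist can be represented by a toric form that equals $A\alpha_0$ for $\rho\le\frac34$. The orbits of $-X$ in this region are positively transverse, so $-C$ is transversely isotopic to the Lutz cable. Perform the Lutz twists along $-C$ in the tubes $U_j$, and call the resulting form $\alpha''$.

Let $O$ be the union of the open shell $\Int N\cap\{\rho>\frac34\}$ and the punctured tubes $\Int U_j\setminus C_j$. Let $\nu$ be a smooth $1$--form that vanishes outside $O$, is a positive multiple of $d\rho$ on the shell, and is a positive multiple of $d\rho_j$ on each punctured tube. As in the usual treatment of the full Lutz twist \cite[Section 4.5]{Geiges}, consider
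\[
(1-t)\,\alpha'+t\,\alpha''+t(1-t)\,\nu,\qquad0\le t\le1 .
\]
On $O$, both $\alpha'$ and $\alpha''$ annihilate the radial vector and $\nu$ does not. On $C$, both are positive on $X$. On the rest of $N$, both are negative on $X$. So none of these forms has a zero.
\end{proof}

\subsection{Conclusion of the proof}\label{ss:end}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\alpha$ is adapted to $(L,\pi)$, then $-\alpha$ is adapted to $(-L,-\pi)$, and this reversal changes no slopes. So we may assume that the $p_i$ are positive. In particular (2) follows from (1).

For (1), a pair with $p_i=1$ does not change the open book, so we may replace it by a positive pair $(1,q)$. Now apply Lemma~\ref{positive} to every component, followed by Lemma~\ref{unique}.

For (4), let $K=L_i$ carry the given pair $(p,q)$. If $\gcd(p,q)>1$, apply Lemma~\ref{disconnected}. Otherwise take $b/a$ from Lemma~\ref{farey} and choose $u_i$ strictly between $q/p$ and $b/a$. If the pages were disks and $b/a=s/r$, then $(r,s)=(a,b)$ and $rq-ps=-1$, which is the excluded case. So Lemma~\ref{exterior} provides a fin of slope $b/a$, and $\xi'$ is overtwisted by Lemma~\ref{meridian}.

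By Lemmas~\ref{positive} and~\ref{lutz}, the plane field $\xi'$ is homotopic to the Lutz twisted structure in the statement. In case (4) both are overtwisted, so they are isotopic by Eliashberg's theorem.

It remains to prove (3), and by (4) we may assume that $(p,q)$ is exceptional. Consider a connected finite regular cover of $M$ such that $K$ has order $k$ in the deck group. Adapted forms lift to adapted forms, and the cable lifts to a cable of the lifted open book. On a component over $K$, the Seifert slope is $ks/r$ and the pair is $(p,kq)$, which is again negative. It suffices to find a cover to which (4) applies.

Suppose that $L=K$. A page shows that $K$ has finite order $k$ in $H_1(M)$. Some $(k,l)$--curve is then null-homologous in $M\setminus K$. The period of $\theta$ on it is zero, so $ks/r=l$ is an integer. (The order of $K$ in $\pi_1(M)$, if finite, is a multiple of $k$. This shows that no pair is persistent.) Take a finite quotient of $H_1(M)$ in which $K$ still has order $k$. In the corresponding cover there are no exceptional pairs. If the lifted pages are disks, then so are the original ones, and $k=r$. The excluded case upstairs then reads $|rq-ps|=1$, which we have ruled out. So (4) applies.

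Suppose that $L$ is disconnected. Then no lift of $L$ is a rational unknot. If $K$ has finite order $k$ in $\pi_1(M)$, residual finiteness gives a finite quotient in which it has the same order. The lifted pair is not exceptional, because $(p,q)$ is not persistent. If $K$ has infinite order, there are finite quotients in which its order $k$ is arbitrarily large. For large $k$ an integer lies strictly between $kq/p$ and $ks/r$, and again the lifted pair is not exceptional. In both cases (4) applies.
\end{proof}

\section{A negative cable that is universally tight}\label{sec:example}

The example rests on the fact that a negative cable of one open book can be a positive cable of another.

\begin{proof}[Proof of Proposition~\ref{counter}]
For positive integers $k$ and $l$, let $H_{k,l}$ be the rational open book $\arg(z^kw^l)$ on $S^3$. The Hopf flow is tangent to its binding and positively transverse to its pages, so $H_{k,l}$ supports the standard contact structure. Along $K=\{z=0\}$ we use the angles $\lambda=\arg w$ and $\mu=\arg z$, and the Seifert slope is $-l/k$.

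Identify $S^3$ with the quotient of $\C^2\setminus\{0\}$ by the scalings $(z,w)\mapsto(cz,c^2w)$, $c>0$. The zero set of $G(z,w)=z^2-\bar w$ is the $(2,-1)$--cable of $K$. Where $|w|<|z|^2$, the form $d\arg G$ is cohomologous to $2\,d\mu$. So for $k\ne l$, the $(2,-1)$--cable of $H_{2k,l}$ along $K$ is the open book with binding $\{Gw=0\}$ and cohomology class
\[
[\,k\,d\arg G+l\,d\arg w\,].
\]

The map $\Phi(z,w)=(\bar z,\ z^2-\bar w)$ is an orientation preserving involution of $\C^2$. It commutes with the scalings, and it interchanges the functions $G$ and $w$. Taking $(k,l)=(2,1)$ and $(1,2)$, we see that $\Phi$ carries the $(2,-1)$--cable of $H_{4,1}$ to the $(2,-1)$--cable of $H_{2,2}$.

The first cable is negative, since $-\frac12<-\frac14$. The second is positive, since $-\frac12>-1$, so it supports the standard contact structure by Theorem~\ref{main}(1). Hence the first does too.
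\end{proof}

The Hopf link is not a rational unknot and $S^3$ has no nontrivial connected covers, so this example contradicts item (3) without its added hypothesis. The pair $(2,-1)$ is indeed persistent here: the order of $K$ is $1$, and the Farey path is $-1,-\frac12,-\frac13,-\frac14$.

\end{document}
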